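\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{$L^p$ Estimates and the Maximum Principle\\ for Parabolic Systems on Lipschitz Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider symmetric parabolic systems of arbitrary order, with constant
coefficients, in a cylinder over a bounded Lipschitz domain. For every $1<p<\infty$ we prove
that the $L^p$ Dirichlet problem is solvable in the cylinder if and only if the elliptic
$L^p$ Dirichlet problem is solvable in the base. The same holds for the $L^p$ regularity problem.
In two and three space dimensions we also prove the Agmon--Miranda maximum principle.
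\end{abstract}

\section{Introduction}

Fix a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$, whose boundary is connected,
and put $\Sigma=\partial\Omega\times\R$. We study the system
$\partial_tu+\LL u=0$ in $\Omega\times\R$, where
\[
\LL=(-1)^\ell\sum_{|\alpha|=|\beta|=\ell}a_{\alpha\beta}D^{\alpha+\beta},\qquad \ell\ge1,
\]
and the $a_{\alpha\beta}$ are constant real $m\times m$ matrices. The symbol
$\LL(\xi)=\sum a_{\alpha\beta}\xi^{\alpha+\beta}$ is assumed to satisfy
\begin{equation}\label{ell}
\LL(\xi)=\LL(\xi)^T\ge\mu|\xi|^{2\ell}I\qquad\text{for some }\mu>0\text{ and all }\xi\in\R^d .
\end{equation}

We treat two boundary value problems together by means of an index $\kappa$. The Dirichlet
problem has index $\kappa=\ell-1$ and the regularity problem has index $\kappa=\ell$.
For $0<r\le1$ and a smooth function $g$, define on $\partial\Omega$
\[
|g|_r=\sum_{j=0}^{\ell-1}r^{j-\kappa}|\nabla^jg|+(\kappa-\ell+1)\,|\nabla_{\tan}\nabla^{\ell-1}g| .
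\]
Here $\nabla$ always refers to the space variables, and the tangential derivatives appear
only if $\kappa=\ell$. Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and
$\gamma(P)=\{x\in\Omega:|x-P|<\Theta\delta(x)\}$, with $\Theta$ large and fixed. The
nontangential maximal functions in $\Omega$ and in $\Omega\times\R$ are
\[
(v)^*(P)=\sup_{\gamma(P)}|v|,\qquad
(u)^*(P,t)=\sup\big\{|u(x,s)|:\ x\in\gamma(P),\ |s-t|<\delta(x)^{2\ell}\big\}.
\]

For $g\in H^\ell(\Omega)$ let $Eg$ be the solution of $\LL v=0$ with $v-g\in H_0^\ell(\Omega)$.
We call the elliptic problem of index $\kappa$ solvable in $L^p$ if
\begin{equation}\label{E}
\|(\nabla^\kappa Eg)^*\|_{L^p(\partial\Omega)}\le C\,\big\||g|_1\big\|_{L^p(\partial\Omega)}
\qquad\text{for all }g\in C_0^\infty(\R^d,\R^m).
\end{equation}
Given $f\in C_0^\infty(\R^{d}\times\R,\R^m)$, there is exactly one function $u$ such that
\begin{equation}\label{P}
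\left\{\begin{array}{l}
\partial_tu+\LL u=0\ \text{ in }\Omega\times\R,\\
u-f\in C^1(\R;H_0^\ell(\Omega)),\\
u=0\ \text{ for all sufficiently negative }t.
\end{array}\right.
\end{equation}
We call the parabolic problem of index $\kappa$ solvable in $L^p$ if, for all such $f$,
\begin{equation}\label{Pest}
\|(\nabla^\kappa u)^*\|_{L^p(\Sigma)}\le C\|f\|_{\kappa,p},
\end{equation}
where
\[
\|f\|_{\kappa,p}=\big\||f|_1\big\|_{L^p(\Sigma)}
+\sum_{j=0}^{\ell-1}\big\||D_t|^{\frac{\kappa-j}{2\ell}}\nabla^jf\big\|_{L^p(\Sigma)} .
\]
The fractional time derivatives are those dictated by the parabolic scaling. When $\ell=1$
this is the norm of $L^p(\Sigma)$ for the Dirichlet problem and that of $L^p_{1,1/2}(\Sigma)$
for the regularity problem. Thus solvability means an estimate for variational solutions,
which extends by density to all data in the completion. Uniqueness in larger classes of
solutions is not discussed here.

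Much is known about (\ref{E}). The results below are usually stated as unique solvability;
for smooth data the solution is $Eg$, so they give (\ref{E}). Under (\ref{ell}), both
elliptic problems are solvable in $L^p$ for $|p-2|<\varepsilon$ on every $\Omega$
\cite{DKV,Gao,PV2,V}. If $d=2$ or $3$, then (\ref{E}) holds for $2-\varepsilon<p\le\infty$
when $\kappa=\ell-1$ and for $1<p<2+\varepsilon$ when $\kappa=\ell$ \cite{DK,PV1,PV3,V}. The
case $p=\infty$ is the Agmon--Miranda maximum principle. For $d\ge4$, Shen \cite{S2,S3}
solved the Dirichlet problem for $2<p<\frac{2(d-1)}{d-3}+\varepsilon$, and found the sharp
range for $\Delta^2$ when $d\le7$. See also \cite{KS1,KS2}.

For the heat equation the optimal ranges are due to Fabes and Salsa \cite{FS} and Brown
\cite{B}, whose arguments use positivity. Without positivity, the $L^2$ theory was
developed by Shen \cite{S1} for the parabolic Lam\'e system, by Brown and Shen \cite{BS} for
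a fourth order equation, and by Brown and Hu \cite{BH} for equations of higher order.
Nystr\"om \cite{N} treated second order systems for $p$ near $2$, in domains that may vary
with time, and studied the duality between the two problems. To our knowledge, neither the
full elliptic ranges nor the maximum principle has been obtained for parabolic systems or
higher order equations in general Lipschitz cylinders.

Our first result shows that no exponent is lost or gained in passing to the cylinder.

\begin{thm}\label{main}
Let $\LL$ satisfy (\ref{ell}), and let $\kappa\in\{\ell-1,\ell\}$ and $1<p<\infty$. The following
statements are equivalent.
\begin{enumerate}
\item The elliptic problem of index $\kappa$ in $\Omega$ is solvable in $L^p$.
\item The parabolic problem of index $\kappa$ in $\Omega\times\R$ is solvable in $L^p$.
\end{enumerate}
\end{thm}

Together with the elliptic results cited above, this has the following consequences.

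\begin{thm}\label{ranges}
There is an $\varepsilon>0$, depending on $\LL$ and $\Omega$, with these properties.
\begin{enumerate}
\item If $d=2$ or $3$, the parabolic Dirichlet problem is solvable for $2-\varepsilon<p<\infty$
and the parabolic regularity problem for $1<p<2+\varepsilon$.
\item If $d\ge4$, the parabolic Dirichlet problem is solvable for
$2-\varepsilon<p<\frac{2(d-1)}{d-3}+\varepsilon$. If also $\ell=1$, the parabolic regularity problem is
solvable for $\frac{2(d-1)}{d+1}-\varepsilon<p<2+\varepsilon$.
\item If $d=5,6$ or $7$, the Dirichlet problem for $\partial_t+\Delta^2$ is solvable for
$2-\varepsilon<p<4+\varepsilon$.
\end{enumerate}
\end{thm}

Theorem \ref{main} transfers counterexamples as well. In particular, by \cite{PV1}, the upper
exponents $6$ for $d=4$ and $4$ for $d=5,6,7$ are sharp for $\partial_t+\Delta^2$.

For the endpoint $p=\infty$ we put
\[
\|f\|_{\ell-1,\infty}=\sum_{j=0}^{\ell-1}\sup_\Sigma|\nabla^jf|
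+\sum_{j=0}^{\ell-2}\ \sup_{P\in\partial\Omega,\ s\ne t}
\frac{|\nabla^jf(P,t)-\nabla^jf(P,s)|}{|t-s|^{(\ell-1-j)/2\ell}},
\]
and we write $Ef$ for the function obtained by applying $E$ at each time.

\begin{thm}\label{max}
Suppose that the elliptic regularity problem in $\Omega$ is solvable in $L^q$ for some
$q>d-1$. Then the solution of (\ref{P}) satisfies
\begin{equation}\label{max1}
\|\nabla^{\ell-1}(u-Ef)\|_{L^\infty(\Omega\times\R)}\le C\|f\|_{\ell-1,\infty}.
\end{equation}
If $d=2$ or $3$, then for every $\LL$ and $\Omega$,
\begin{equation}\label{max2}
\|\nabla^{\ell-1}u\|_{L^\infty(\Omega\times\R)}\le C\|f\|_{\ell-1,\infty}.
\end{equation}
\end{thm}

For second order systems, including the Lam\'e system, (\ref{max2}) reads
$\sup|u|\le C\sup_\Sigma|f|$.

The proofs use no parabolic Rellich identity and no parabolic layer potentials. We write
$u=Ef-H+EH$, where $H$ is a sum of volume potentials, one for each time scale, that
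concentrate near $\partial\Omega$. These potentials have more derivatives than the problem
requires, so the fine boundary behavior of $u$ is carried by $E$. The potentials are summed
by Littlewood--Paley theory in $t$. When $p<2$, the usual vector-valued maximal inequality
would require (\ref{E}) for an exponent smaller than $p$. A random selection argument removes
this loss.

Section 2 derives a local estimate from (\ref{E}), and Section 3 applies it to the semigroup
generated by $\LL$. Two square function inequalities are proved in Section 4. The two
implications of Theorem \ref{main} occupy Sections 5 and 6. Theorem \ref{max} is proved in
Section 7.

We end with some conventions. After a dilation, $\operatorname{diam}\Omega\le1$. Constants may
depend on $\LL$, $\Omega$, the exponents and the constant in (\ref{E}). We put
$\Delta(P,r)=B(P,r)\cap\partial\Omega$ and $\kappa'=2\ell-1-\kappa$, so that $\kappa'$ is the index of
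the other problem. If $B$ is a ball or a surface ball, $\av{w}_{q,B}$ is the $q$th root of the
mean of $|w|^q$ over $B$; integrands defined only in $\Omega$ are set equal to zero outside. The
uncentered Hardy--Littlewood maximal operators on $\partial\Omega$ and in the time variable are
$M$ and $M_t$. Finally, $A$ is the operator in $L^2(\Omega)$ associated with the form
$\mathfrak a(w,\varphi)=\sum\int a_{\alpha\beta}D^\beta w\cdot\overline{D^\alpha\varphi}$ on
$H_0^\ell(\Omega)$. By (\ref{ell}) and Plancherel's theorem, $A$ is self-adjoint and $A\ge c>0$.

\section{A local elliptic estimate}

Write $\dv^iG=\sum_{|\alpha|=i}D^\alpha G_\alpha$. For $G\in L^2(\Omega)$ let
$T_\kappa G=\nabla^\kappa w$, where $w\in H_0^\ell(\Omega)$ and $\LL w=\dv^{\kappa'}G$. We call an
exponent $\beta\in[\frac{2d}{d-1},\infty)$ \emph{$\kappa$-admissible} if
\begin{equation}\label{T}
\|T_\kappa G\|_{L^\beta(\Omega)}\le C\|G\|_{L^{\beta_*}(\Omega)},
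\qquad \frac1{\beta_*}=\frac1\beta+\frac1d ,
\end{equation}
for all $G\in L^2\cap L^{\beta_*}$. The constant in (\ref{T}) does not change when $\Omega$ is dilated.

We will use the standard inequality
\begin{equation}\label{solid}
\|w\|_{L^{qd/(d-1)}(\Omega)}\le C\|(w)^*\|_{L^q(\partial\Omega)},\qquad 0<q<\infty,
\end{equation}
which follows from $|\{|w|>\tau\}|\le C\sigma(\{(w)^*>\tau\})^{d/(d-1)}$.

\begin{lemma}\label{adm}
Suppose that the elliptic problem of index $\kappa$ is solvable in $L^q$, $1<q<\infty$. If $q\ge2$, then
$\frac{qd}{d-1}$ is $\kappa$-admissible. If $q\le2$, then $\frac{q'd}{d-1}$ is $\kappa'$-admissible.
\end{lemma}

\begin{proof}
Let $\beta=\frac{qd}{d-1}$, so that $1<\beta_*<d$. For $G\in C_0^\infty(\Omega)$ let $h$ be the convolution
of $\dv^{\kappa'}G$ with a fundamental solution of $\LL$. Since $\kappa+1+\kappa'=2\ell$, the
Calder\'on--Zygmund estimate bounds $\|h\|_{W^{\kappa+1,\beta_*}(\Omega)}$ by $C\|G\|_{\beta_*}$. By the
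Sobolev and trace inequalities,
\[
\|\nabla^\kappa h\|_{L^\beta(\Omega)}+\big\||h|_1\big\|_{L^q(\partial\Omega)}\le C\|G\|_{\beta_*}.
\]
Since $T_\kappa G=\nabla^\kappa(h-Eh)$, (\ref{E}) and (\ref{solid}) give (\ref{T}) for smooth $G$, and
then for all $G$ by density. This proves the first assertion. The second follows by duality,
because the adjoint of $T_\kappa$ is $-T_{\kappa'}$ and $(\beta_*)'=\frac{q'd}{d-1}$.
\end{proof}

Both elliptic problems are solvable in $L^2$, so $\frac{2d}{d-1}$ is admissible for both indices.
By interpolation, if $\beta$ is $\kappa$-admissible, then so is every exponent in
$[\frac{2d}{d-1},\beta]$.

The commutator of $\LL$ with a cutoff function has order $\kappa+\kappa'$. Hence, if
$|\nabla^j\eta|\le Cr^{-j}$ and $w\in H^\ell(\Omega)$, the Leibniz rule gives
\begin{equation}\label{comm}
\LL(\eta w)-\eta\LL w=\sum_{i=0}^{\kappa'}\dv^iG_i,\qquad
|G_i|\le Cr^{i-2\ell}\,\mathbf 1_{\operatorname{supp}\eta}\sum_{j=0}^\kappa r^j|\nabla^jw| .
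\end{equation}
The next proof raises the exponent in finitely many steps, as in \cite{S3} and
\cite[Section 4]{KS1}. The use of elliptic estimates for the successive powers $A^nw$ is
familiar from the theory of Gaussian bounds \cite{A,Kim}.

\begin{thm}\label{local}
Let $\beta$ be $\kappa$-admissible. There is an integer $N$ such that, for every $w\in D(A^N)$ and every
ball $B\subset\R^d$ of radius $r\le1$,
\[
\sum_{j=0}^\kappa r^j\av{\nabla^jw}_{\beta,B}\le C\sum_{n=0}^Nr^{2\ell n}\av{A^nw}_{2,2B}.
\]
\end{thm}

\begin{proof}
Dilate so that $r=1$. Choose $2=\beta_0<\beta_1<\dots<\beta_{N-1}=\beta$ with
$\beta_1\ge\frac{2d}{d-1}$ and $\frac1{\beta_{k+1}}\ge\frac1{\beta_k}-\frac1d$. We claim that for concentric balls
$B\subset B'\subsetneq B''\subset 2B$,
\begin{equation}\label{step}
\|w\|_{W^{\kappa,\beta_{k+1}}(B')}\le C\big(\|w\|_{W^{\kappa,\beta_k}(B'')}+\|Aw\|_{L^{\beta_k}(B'')}\big).
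\end{equation}
If $4B$ does not meet $\partial\Omega$, this follows from the interior $W^{2\ell,\beta_k}$ estimate.

Otherwise $|5B\setminus\Omega|\ge c$. Let $\eta\in C_0^\infty(B'')$ equal $1$ on $B'$, and let $X$ be the
right side of (\ref{step}). For $\varphi\in C_0^\infty(\Omega)$, (\ref{comm}) and Poincar\'e's inequality
give
\[
|\mathfrak a(\eta w,\varphi)|\le CX\|\varphi\|_{W^{\kappa',\beta_k'}(5B)}
\le CX\|\nabla^{\kappa'}\varphi\|_{L^{\beta_k'}(5B)} .
\]
By the Hahn--Banach theorem, $\LL(\eta w)=\dv^{\kappa'}G$ in $\Omega$ for some $G$ supported in $5B$ with
$\|G\|_{\beta_k}\le CX$. Since $\beta_k\ge2$ and $\beta_k\ge(\beta_{k+1})_*$, (\ref{T}) yields
$\|\nabla^\kappa(\eta w)\|_{\beta_{k+1}}\le CX$. This proves (\ref{step}), as $\eta w$ has compact support.

Now apply (\ref{step}) repeatedly to $w,Aw,A^2w,\dots$ on an increasing sequence of balls in
$\frac32B$. The proof ends with Caccioppoli's inequality
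$\|z\|_{H^\ell(\frac32B)}\le C(\|z\|_{L^2(2B)}+\|Az\|_{L^2(2B)})$ for $z\in D(A)$.
\end{proof}

\section{The semigroup applied to localized data}

In this section and the next, $1<a\le2$ is an exponent for which the elliptic problem of
index $\kappa$ is solvable. For $P\in\partial\Omega$, $0<r\le1$ and $g\in C_0^\infty(B(P,r))$, define the
seminorm
\[
\Lambda(g)=\sum_{j=0}^\kappa r^{j-\kappa}\av{\nabla^jEg}_{a,B(P,2r)} .
\]
The ball will be clear from the context. The function $Eg$ need not decay rapidly away from $P$,
but $Ae^{-sA}Eg$ does.

\begin{thm}\label{bump}
Let $\beta$ be $\lambda$-admissible, where $\lambda\in\{\ell-1,\ell\}$, and let $g$ be as above. If $n\ge1$,
$r^{2\ell}/4\le s\le r^{2\ell}$ and $y\in\R^d$, then
\begin{equation}\label{bump1}
\sum_{j=0}^\lambda r^j\av{\nabla^jA^ne^{-sA}Eg}_{\beta,B(y,r)}
\le C_n\,r^{\kappa-2\ell n}e^{-|y-P|/r}\Lambda(g).
\end{equation}
If $r=1$, this holds for all $s\ge1/4$, with an additional factor $e^{-cs}$ on the right.
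\end{thm}

We need the following estimate, which is proved by the method of Davies \cite{D}.

\begin{lemma}\label{gaff}
If $\varphi\in L^2(\Omega)$ is supported in $B(y,r)$, $n\ge0$ and $r^{2\ell}/4\le s\le r^{2\ell}$, then
\[
\av{A^ne^{-sA}\varphi}_{2,B(z,r)}\le C_n\,r^{-2\ell n}e^{-|y-z|/r}\av{\varphi}_{2,B(y,r)} .
\]
\end{lemma}

\begin{proof}
Let $\xi\in\R^d$ and $|\xi|=1/r$. Interpolation of the intermediate derivatives gives
\[
\big|\mathfrak a(e^{-\xi\cdot x}w,e^{\xi\cdot x}w)-\mathfrak a(w,w)\big|
\le\tfrac12\mathfrak a(w,w)+Cr^{-2\ell}\|w\|_2^2,\qquad w\in H_0^\ell(\Omega).
\]
Hence $e^{\xi\cdot x}e^{-\zeta A}e^{-\xi\cdot x}$ has norm at most $\exp(C|\zeta|r^{-2\ell})$ for
$|\arg\zeta|<\pi/4$. By Cauchy's formula, $e^{\xi\cdot x}A^ne^{-sA}e^{-\xi\cdot x}$ has norm at most
$C_nr^{-2\ell n}$. Take $\xi$ in the direction of $z-y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{bump}]
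Let $v=Eg$. By Theorem \ref{local} it suffices to bound $\av{A^ne^{-sA}v}_{2,B(y,r)}$ by the right
side of (\ref{bump1}) for every $n\ge1$.

Let $\varphi\in L^2(\Omega)$ be supported in $B(y,r)$, and put $w=A^{n-1}e^{-sA}\varphi$. Take a cutoff
$\eta\in C_0^\infty(B(P,2r))$ that equals $1$ on $B(P,r)$. Then
$(1-\eta)v=(1-\eta)(v-g)\in H_0^\ell(\Omega)$, so that
\[
(A^ne^{-sA}v,\varphi)=(v,Aw)=(\eta v,Aw)+\mathfrak a\big((1-\eta)v,w\big).
\]
Since $\LL v=0$, the distribution $\LL((1-\eta)v)=-\LL(\eta v)$ is described by (\ref{comm}). By
H\"older's inequality,
\[
|(A^ne^{-sA}v,\varphi)|\le Cr^{d+\kappa}\Lambda(g)
\Big\{\av{Aw}_{a',B(P,2r)}+\sum_{i=0}^{\kappa'}r^{i-2\ell}\av{\nabla^iw}_{a',B(P,2r)}\Big\}.
\]
Lemma \ref{adm} provides a $\kappa'$-admissible exponent larger than $a'$. Therefore Theorem
\ref{local} and Lemma \ref{gaff} bound the expression in braces by
$Cr^{-2\ell n}e^{-|y-P|/r}\av{\varphi}_{2,B(y,r)}$. This proves (\ref{bump1}). The last assertion follows
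from the case $s=1$, since $\Omega$ is bounded and $\|e^{-(s-1)A}\|\le Ce^{-cs}$ for $s\ge1$.
\end{proof}

Next we invert $\LL$ without losing the localization. As in \cite{S3,KS1}, the decay comes from a
correction placed outside $\Omega$.

\begin{lemma}\label{inverse}
Let $1<b<\infty$, $P\in\partial\Omega$ and $0<r\le1$. There is a continuous linear map
$R_{P,r}:L^b(\Omega)\to W^{2\ell,b}(\R^d)$ such that $h=R_{P,r}F$ solves $\LL h=F$ in $\Omega$. If
$\av{F}_{b,B(y,r)}\le e^{-|y-P|/r}$ for all $y$, then
\[
\sum_{j=0}^{2\ell}r^{j-2\ell}\av{\nabla^jh}_{b,B(y,r)}\le C(1+|y-P|/r)^{-d-1}\qquad\text{for all }y\in\R^d.
\]
\end{lemma}

\begin{proof}
Translate and dilate so that $P=0$ and $r=1$. The set $B(0,1)\setminus\overline\Omega$ contains a ball
of radius $c$. Choose smooth functions $\theta_\alpha$ supported in that ball, for
$|\alpha|\le2\ell+d+1$, which are dual to the monomials of these degrees. Put
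\[
\widetilde F=F\mathbf 1_\Omega-\sum_\alpha\theta_\alpha\int_\Omega x^\alpha F\,dx,\qquad
\widehat h(\xi)=\LL(\xi)^{-1}\widehat{\widetilde F}(\xi).
\]
Then $\widetilde F=F$ in $\Omega$, and $\widetilde F$ obeys the same bound as $F$ up to a constant.

Let $\phi\in C_0^\infty(\R^d)$ equal $1$ near the origin. For $|\alpha|\le2\ell$, the multiplier
$\xi^\alpha(1-\phi)\LL(\xi)^{-1}$ is bounded on $L^b$, and its kernel decreases rapidly for $|x|\ge1$.
This takes care of $(1-\phi)\widehat h$. The Fourier transform of $\widetilde F$ has bounded derivatives
of each order and vanishes to order $2\ell+d+2$ at the origin. Hence $\phi\widehat h$ is bounded in
$C^{d+1}$, and the derivatives of its inverse transform are $O((1+|x|)^{-d-1})$.
\end{proof}

\section{Two square function inequalities}

The first inequality controls the numbers $\Lambda(g)$ at all scales simultaneously. In this
section $\|\cdot\|_p$ is the norm of $L^p(\partial\Omega)$.

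\begin{thm}\label{square}
Suppose that the elliptic problem of index $\kappa$ is solvable in $L^p$, $1<p<\infty$, and let
$a=\min(p,2)$. Let $g_i\in C_0^\infty(B(P_i,\rho_i))$, where $P_i\in\partial\Omega$ and $0<\rho_i\le1$, and put
$\Delta_i=\Delta(P_i,\rho_i)$. Then
\[
\Big\|\Big(\sum_i\Lambda(g_i)^2\mathbf 1_{\Delta_i}\Big)^{1/2}\Big\|_p
\le C\Big\|\Big(\sum_i|g_i|_{\rho_i}^2\Big)^{1/2}\Big\|_p .
\]
\end{thm}

\begin{proof}
We may assume that the family is finite and that $\Lambda_i=\Lambda(g_i)>0$. Put
$\phi_i=|g_i|_{\rho_i}$, $V_i=(\nabla^\kappa Eg_i)^*$ and $S=(\sum\Lambda_i^2\mathbf 1_{\Delta_i})^{1/2}$.

For $j<\kappa$ the trace of $\nabla^jEg_i$ is $\nabla^jg_i$. Repeated use of Poincar\'e's inequality with a
boundary term therefore gives
\[
\Lambda_i\le C\av{\nabla^\kappa Eg_i}_{a,B(P_i,C\rho_i)}+C\av{\phi_i}_{1,\Delta_i}.
\]
Apply (\ref{solid}) with $q=\theta:=a(d-1)/d$ to the restriction of $\nabla^\kappa Eg_i$ to
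$B(P_i,C\rho_i)$. We obtain
\begin{equation}\label{point}
\Lambda_i\le C\big(M(V_i^\theta)\big)^{1/\theta}+CM\phi_i\qquad\text{on }\Delta_i .
\end{equation}

Suppose first that $p\ge2$. Square (\ref{point}) and integrate over $\Delta_i$. Since $\theta<2$, the
elliptic $L^2$ estimate gives $\Lambda_i^2\le C\av{\phi_i^2}_{1,\Delta_i}$. Thus
$\int S^2\omega\,d\sigma\le C\int\sum\phi_i^2\,M\omega\,d\sigma$ for every $\omega\ge0$, and the theorem follows
by duality in $L^{p/2}$.

Now let $p<2$. If $\epsilon_i$ are independent random signs and $g=\sum\epsilon_ig_i$, then
$Eg_i=\mathbb E(\epsilon_iEg)$, so that $\sup_iV_i\le\mathbb E(\nabla^\kappa Eg)^*$. By (\ref{E}) and
Khintchine's inequality, $\|\sup_iV_i\|_p\le C\|(\sum\phi_i^2)^{1/2}\|_p$. We combine this with
(\ref{point}) and replace $g_i$ by $c_ig_i$. The result is
\begin{equation}\label{sup}
\big\|\sup_ic_i\Lambda_i\mathbf 1_{\Delta_i}\big\|_p\le C\Big\|\Big(\sum_ic_i^2\phi_i^2\Big)^{1/2}\Big\|_p
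\qquad\text{for all }c_i\ge0 .
\end{equation}

It remains to replace the supremum by a square sum. Put $m_i=\av{S}_{1,\Delta_i}\ge\Lambda_i$ and
$\pi_i=\Lambda_i^2/m_i^2$. H\"older's inequality gives
\[
\int S^p\le\Big(\int S^2(MS)^{p-2}\Big)^{p/2}\Big(\int(MS)^p\Big)^{1-p/2}.
\]
Since $M$ is bounded on $L^p$ and $MS\ge m_i$ on $\Delta_i$, it follows that
\begin{equation}\label{upper}
\int S^p\,d\sigma\le C\sum_i\pi_im_i^p\,\sigma(\Delta_i).
\end{equation}
Select the index $i$ with probability $\pi_i$, independently of the others. Let
$c_i=\pi_i^{-1/2}$ if $i$ is selected and $c_i=0$ otherwise. Then $\mathbb Ec_i^2=1$, and
$Z=\sup_ic_i\Lambda_i\mathbf 1_{\Delta_i}$ is the supremum of $m_i\mathbf 1_{\Delta_i}$ over the selected indices.
Because $p<2$, (\ref{sup}) and Jensen's inequality give
\begin{equation}\label{jensen}
\mathbb E\int Z^p\,d\sigma\le C\int\Big(\sum_i\phi_i^2\Big)^{p/2}d\sigma .
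\end{equation}

Let $\mathcal F_j=\{i:2^j\le m_i<2^{j+1}\}$, and let $U_j$ be the union of the selected $\Delta_i$ with
$i\in\mathcal F_j$. Summing a geometric series, we see that $Z^p\ge c\sum_j2^{jp}\mathbf 1_{U_j}$. Put
$Y_j=\sum_{i\in\mathcal F_j}\pi_i\mathbf 1_{\Delta_i}$. At a point $P$ where $S(P)\le2^{j+2}$ we have
$Y_j(P)\le16$, and hence
\[
\mathbb P(P\in U_j)\ge1-e^{-Y_j(P)}\ge cY_j(P).
\]
By Chebyshev's inequality, such points fill at least half of each $\Delta_i$ with
$i\in\mathcal F_j$. Therefore $\mathbb E\int Z^p\ge c\sum_i\pi_im_i^p\sigma(\Delta_i)$. In view of
(\ref{upper}) and (\ref{jensen}), the proof is complete.
\end{proof}

The second inequality is of a type used in the theory of maximal regularity; compare
\cite{Ku}.

\begin{lemma}\label{dual}
Let $1<p<\infty$, $b>\max(p,2)$ and $0<\rho_n\le1$. If
$\av{g_n}_{b,\Delta(P,\rho_n)}\le G_n(P)$ for all $P\in\partial\Omega$ and all $n$, then
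$\|(\sum|g_n|^2)^{1/2}\|_p\le C\|(\sum G_n^2)^{1/2}\|_p$.
\end{lemma}

\begin{proof}
By Fubini's theorem and H\"older's inequality,
\[
\int|g_n\varphi_n|\,d\sigma\le C\int\av{g_n\varphi_n}_{1,\Delta(P,\rho_n)}\,d\sigma(P)
\le C\int G_n\,\big(M|\varphi_n|^{b'}\big)^{1/b'}d\sigma .
\]
Sum over $n$. Since $b'<\min(p',2)$, the Fefferman--Stein inequality applies to the last factor
in $L^{p'}(\ell^2)$, and the lemma follows by duality.
\end{proof}

\section{Sufficiency of the elliptic estimate}

We now prove the main implication of Theorem \ref{main}.

\begin{thm}\label{suff}
Let $1<p<\infty$. If the elliptic problem of index $\kappa$ is solvable in $L^p$, then so is the
parabolic problem of index $\kappa$.
\end{thm}

It is convenient to use the averaged maximal function
\[
\NN(w)(P)=\sup_{x\in\gamma(P)}\av{w}_{1,B(x,\delta(x)/2)} .
\]
For functions of $(x,t)$ it is applied at each fixed time. A change of aperture shows that
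$\|\NN(w)\|_p\le C\|(w)^*\|_p$. In the other direction, the interior estimates for solutions of the
elliptic and parabolic systems give
\begin{equation}\label{interior}
(\nabla^\kappa Eg)^*\le C\NN(\nabla^\kappa Eg),\qquad(\nabla^\kappa u)^*\le CM_t\,\NN(\nabla^\kappa u).
\end{equation}
Also, $\NN(w)(P)$ is lower semicontinuous when $w$ converges in the sense of distributions.

\begin{proof}[\bf Proof of Theorem \ref{suff}]
Let $a=\min(p,2)$ and $b=\max(p,2)\frac d{d-1}$. By Lemma \ref{adm}, $b$ is $\kappa$-admissible. In
this proof $\|\cdot\|_p$ is the norm of $L^p(\Sigma)$.

\medskip\noindent{\it Step 1. Decomposition of the solution.}
The difference $u-Ef$ solves $(\partial_t+A)(u-Ef)=-E\partial_tf$. Thus
\begin{equation}\label{duhamel}
u(t)=Ef(t)-\int_0^\infty e^{-sA}E\partial_tf(t-s)\,ds .
\end{equation}
Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Put
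$\psi_0(s)=1-\chi(2s)$ and $\psi_k(s)=\chi(2^ks)-\chi(2^{k+1}s)$ for $k\ge1$. Let $r_k=2^{-k/2\ell}$,
so that $\psi_k$ is supported in $[r_k^{2\ell}/4,r_k^{2\ell}]$ when $k\ge1$.

For each $k\ge0$ choose boundedly overlapping balls $B(P_{k,i},r_k)$ centered on $\partial\Omega$, and
functions $\eta_{k,i}\in C_0^\infty(B(P_{k,i},r_k))$ with $|\nabla^j\eta_{k,i}|\le C_jr_k^{-j}$ and
$\sum_i\eta_{k,i}=1$ near $\partial\Omega$. Define
\begin{align*}
K_k(s)g&=\psi_k(s)\sum_iR_{P_{k,i},r_k}\,Ae^{-sA}E(\eta_{k,i}g),\\
h_k(t)&=\int_0^\infty K_k(s)\,\partial_tf(t-s)\,ds,\\
w_k(t)&=\int_0^\infty\psi_k(s)e^{-sA}E\partial_tf(t-s)\,ds .
\end{align*}
Since $\sum_iE(\eta_{k,i}g)=Eg$, we have $\LL h_k=\LL w_k$ in $\Omega$. Moreover $w_k(t)\in H_0^\ell(\Omega)$, so
$w_k=h_k-Eh_k$. Fix $k_0$ and let $H=\sum_{k\le k_0}h_k$. By (\ref{duhamel}),
\[
Ef-H+EH\to u\quad\text{in }L^2(\Omega),\text{ for each }t,\text{ as }k_0\to\infty .
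\]
We will show that, uniformly in $k_0$,
\begin{equation}\label{goal}
\sum_{j=0}^\kappa\|\nabla^jH\|_p+\|\NN(\nabla^\kappa H)\|_p\le C\|f\|_{\kappa,p}.
\end{equation}
This suffices. Indeed, (\ref{E}) extends by approximation to data in $W^{2\ell,b}(\R^d)$, so it
applies to both $f(t)$ and $H(t)$. Fatou's lemma then gives
$\|\NN(\nabla^\kappa u)\|_p\le C\|f\|_{\kappa,p}$, and (\ref{Pest}) follows from (\ref{interior}). From now on
$0\le k\le k_0$, and terms with indices out of range are zero.

\medskip\noindent{\it Step 2. Estimates at one scale.}
Put $\Lambda_kg=\sum_i\Lambda(\eta_{k,i}g)\mathbf 1_{\Delta(P_{k,i},r_k)}$ and
\[
[h]_{k,y}=\sum_{j=0}^{2\ell}r_k^{j-\kappa}\av{\nabla^jh}_{b,B(y,r_k)} .
\]
Let $y\in\R^d$ and $P\in\partial\Omega$ satisfy
\begin{equation}\label{near}
|y-P|\le C_1(r_k+\delta(y)),
\end{equation}
where $C_1$ is a large fixed constant. For $\nu=0,1,2$, Theorem \ref{bump} and Lemma
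\ref{inverse} give
\begin{equation}\label{kernel}
\begin{aligned}
{}[\partial_s^\nu K_k(s)g]_{k,y}
&\le C2^{k\nu}e^{-c2^ks}\sum_i\Big(1+\frac{|y-P_{k,i}|}{r_k}\Big)^{-d-1}\Lambda(\eta_{k,i}g)\\
&\le C2^{k\nu}e^{-c2^ks}\Big(1+\frac{\delta(y)}{r_k}\Big)^{-2}M(\Lambda_kg)(P).
\end{aligned}
\end{equation}
The second line holds because $r_k+|y-Q|\ge c(r_k+\delta(y)+|P-Q|)$ for $Q\in\partial\Omega$.

Let $\sum_{n\ge0}\Pi_n=I$ be a smooth Littlewood--Paley decomposition in $t$, with frequencies
$|\tau|\le2$ for $n=0$ and $|\tau|\approx2^n$ for $n\ge1$. Put $f_n=\Pi_nf$ and $h_{k,n}=\Pi_nh_k$. We
can write
\[
\partial_tf_n=2^n\varphi_n*f_n,\qquad\text{and, for }n\ge1,\qquad
\partial_tf_n=2^{-n}\partial_t^2(\widetilde\varphi_n*f_n),
\]
where $|\varphi_n(t)|+|\widetilde\varphi_n(t)|\le C2^n(1+2^n|t|)^{-2}$. If $n\le k$, we insert the first
formula into the integral for $h_{k,n}$ and use (\ref{kernel}) with $\nu=0$. If $n>k$, we insert the
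second, integrate by parts twice in $s$, and use (\ref{kernel}) with $\nu=2$. Since $\Lambda_k$ is
sublinear, both cases lead to
\begin{equation}\label{piece}
[h_{k,n}(t)]_{k,y}\le C\Big(1+\frac{\delta(y)}{r_k}\Big)^{-2}G_{k,n}(P,t),\qquad
G_{k,n}=2^{-|k-n|}M_tM(\Lambda_kf_n),
\end{equation}
whenever (\ref{near}) holds.

\medskip\noindent{\it Step 3. Summation on the boundary.}
Fix $e\in\mathbb Z$. Since $\kappa\le\ell$, we have $|g|_{r_{n+e}}\le2^{|e|/2}|g|_{r_n}$. Also
$\sum_i|\eta_{k,i}g|_{r_k}^2\le C|g|_{r_k}^2$. We apply the Fefferman--Stein inequality, then Theorem
\ref{square} at each time, and then the Littlewood--Paley inequality at each point of
$\partial\Omega$. This gives
\begin{equation}\label{G}
\Big\|\Big(\sum_nG_{n+e,n}^2\Big)^{1/2}\Big\|_p
\le C2^{-|e|/2}\Big\|\Big(\sum_n|f_n|_{r_n}^2\Big)^{1/2}\Big\|_p\le C2^{-|e|/2}\|f\|_{\kappa,p}.
\end{equation}

Let $C_0=\Theta+1$, and define on $\Sigma$
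\[
g_{k,n}(Q,t)=\sum_{j=0}^\kappa|\nabla^jh_{k,n}(Q,t)|
+\sup_{J\ge k}\,r_k^{1/4}r_J^{3/4}\av{\nabla^{\kappa+1}h_{k,n}(t)}_{1,B(Q,C_0r_J)} .
\]
We claim that
\begin{equation}\label{g}
\av{g_{k,n}(t)}_{b,\Delta(P,r_k)}\le CG_{k,n}(P,t).
\end{equation}
For the sum over $j$ this follows from (\ref{piece}) and the trace inequality, since
$\kappa+1\le2\ell$. For the supremum, Fubini's theorem shows that for any function $\phi$ and any
$J\ge k$,
\[
\frac1{r_k^{d-1}}\int_{\Delta(P,r_k)}\av{\phi}_{1,B(Q,C_0r_J)}^b\,d\sigma(Q)
\le C\,\frac{r_k}{r_J}\,\av{\phi}_{b,B(P,2C_0r_k)}^b .
\]
We multiply by $r_k^{b/4}r_J^{3b/4}$ and sum over $J\ge k$. As $3b/4>1$, the result is at most
$Cr_k^b\av{\phi}^b_{b,B(P,2C_0r_k)}$. Taking $\phi=\nabla^{\kappa+1}h_{k,n}(t)$ and using
(\ref{piece}), we obtain (\ref{g}).

Now put
\[
\Psi_e=\Big(\sum_n\big(g_{n+e,n}^2+G_{n+e,n}^2\big)\Big)^{1/2},\qquad
\Psi=\sum_{e\in\mathbb Z}(1+|e|)\Psi_e .
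\]
By (\ref{G}), (\ref{g}) and Lemma \ref{dual}, $\|\Psi\|_p\le C\|f\|_{\kappa,p}$. Since
$\Pi_nH=\sum_eh_{n+e,n}$, the Littlewood--Paley inequality gives
\begin{equation}\label{trace}
\sum_{j=0}^\kappa\|\nabla^jH\|_p\le C\|\Psi\|_p\le C\|f\|_{\kappa,p}.
\end{equation}

\medskip\noindent{\it Step 4. The maximal function of $H$.}
Fix $(P,t)\in\Sigma$ and $x\in\gamma(P)$. Choose $J\ge0$ with $r_{J+1}<\delta(x)\le r_J$, and let
$W=B(x,\delta(x)/2)\subset B(P,C_0r_J)$. Put $H_J=\sum_{k\le J}h_k$.

For $k>J$ we cover $W$ by boundedly overlapping balls of radius $r_k$ centered in $W$. Their
centers satisfy (\ref{near}), so (\ref{piece}) gives
\[
\av{\nabla^\kappa(H-H_J)(t)}_{1,W}\le C\sum_{k>J}\sum_n(r_k/r_J)^2G_{k,n}(P,t)\le C\Psi(P,t).
\]
For $H_J$ we use Poincar\'e's inequality with a boundary term:
\[
\av{\nabla^\kappa H_J(t)}_{1,W}\le C\av{\nabla^\kappa H_J(t)}_{1,\Delta(P,r_J)}
+Cr_J\av{\nabla^{\kappa+1}H_J(t)}_{1,B(P,C_0r_J)} .
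\]
The last term is at most $C\sum_{k\le J}\sum_n(r_J/r_k)^{1/4}g_{k,n}(P,t)\le C\Psi(P,t)$. To
estimate the boundary term, write
\[
H_J=\sum_{n\le J}\Pi_nH+\sum_{k\le J<n}h_{k,n}-\sum_{n\le J<k}h_{k,n}.
\]
For a given $e=k-n$, the last two sums contain at most $|e|$ terms. Hence
$|\nabla^\kappa H_J|\le CM_t(\nabla^\kappa H)+\Psi$ on $\Sigma$. Altogether,
\[
\NN(\nabla^\kappa H)\le C\Psi+CM\big(M_t(\nabla^\kappa H)+\Psi\big).
\]
Together with (\ref{trace}), this proves (\ref{goal}).
\end{proof}

\section{Necessity of the elliptic estimate}

The remaining implication of Theorem \ref{main} is obtained from data that vary slowly in time.

\begin{thm}
Let $1<p<\infty$. If the parabolic problem of index $\kappa$ is solvable in $L^p$, then so is the
elliptic problem of index $\kappa$.
\end{thm}

\begin{proof}
Let $g\in C_0^\infty(\R^d,\R^m)$, and fix $\varphi\in C_0^\infty(\R)$ with $\|\varphi\|_{L^p(\R)}=1$. For $T\ge1$
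let $u_T$ solve (\ref{P}) with $f_T(x,t)=g(x)\varphi(t/T)$. By scaling in $t$,
\[
\|f_T\|_{\kappa,p}\le CT^{1/p}\big\||g|_1\big\|_{L^p(\partial\Omega)} .
\]
The integral in (\ref{duhamel}) is $O(1/T)$ in $L^2(\Omega)$. Thus $u_T(\cdot,Tt)\to\varphi(t)Eg$ in
$L^2(\Omega)$ for each $t$. By Fatou's lemma and (\ref{Pest}),
\[
\|\NN(\nabla^\kappa Eg)\|_{L^p(\partial\Omega)}
\le\liminf_{T\to\infty}T^{-1/p}\|\NN(\nabla^\kappa u_T)\|_{L^p(\Sigma)}
\le C\big\||g|_1\big\|_{L^p(\partial\Omega)} .
\]
Now (\ref{E}) follows from (\ref{interior}).
\end{proof}

\section{Proof of Theorem \ref{max}}

Since the elliptic regularity problem is solvable in $L^2$, we may assume that $q\ge2$. By
Lemma \ref{adm}, $\beta=\frac{qd}{d-1}>d$ is $\ell$-admissible. Put $\theta=1-d/\beta$. We use Theorem
\ref{bump} with $\kappa=\ell-1$, $a=2$ and $\lambda=\ell$. By Theorem \ref{square} with $p=2$ and a
single function, $\Lambda(g)\le C\sup_{\partial\Omega}|g|_r$ for $g\in C_0^\infty(B(P,r))$.

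Let $g\in C_0^\infty(\R^d,\R^m)$, $0<s\le1$, $r=s^{1/2\ell}$ and $w=Ae^{-sA}Eg$. Decompose $g$ near
$\partial\Omega$ by a partition of unity at scale $r$, and add the estimates (\ref{bump1}). For
$x\in\Omega$ this gives
\[
\av{\nabla^{\ell-1}w}_{\beta,B(x,r)}+r\av{\nabla^\ell w}_{\beta,B(x,r)}
\le\frac Cs\,e^{-\delta(x)/2r}\sup_{\partial\Omega}|g|_r .
\]
The extension of $w$ by zero belongs to $W^{\ell,\beta}(\R^d)$. By Morrey's inequality,
$\nabla^{\ell-1}w$ is H\"older continuous of order $\theta$ and vanishes on $\partial\Omega$, and
\begin{equation}\label{small}
|\nabla^{\ell-1}Ae^{-sA}Eg(x)|\le\frac Cs\Big(\frac{\delta(x)}r\Big)^{\theta}e^{-\delta(x)/2r}
\sup_{\partial\Omega}|g|_r .
\end{equation}
For $s\ge1$, the last assertion of Theorem \ref{bump} gives in the same way
\begin{equation}\label{large}
|\nabla^{\ell-1}Ae^{-sA}Eg(x)|\le Ce^{-cs}\sup_{\partial\Omega}|g|_1 .
\end{equation}

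An integration by parts in (\ref{duhamel}) shows that
\[
u(t)-Ef(t)=\int_0^\infty Ae^{-sA}E\big(f(t-s)-f(t)\big)\,ds .
\]
With $r=\min(s^{1/2\ell},1)$ we have $|f(t-s)-f(t)|_r\le C\|f\|_{\ell-1,\infty}$ on $\partial\Omega$. We use
(\ref{small}) and (\ref{large}) and substitute $\rho=\delta(x)s^{-1/2\ell}$, to obtain
\[
|\nabla^{\ell-1}(u-Ef)(x,t)|\le C\|f\|_{\ell-1,\infty}
\Big\{\int_0^\infty\rho^{\theta-1}e^{-\rho/2}\,d\rho+\int_1^\infty e^{-cs}\,ds\Big\}.
\]
This is (\ref{max1}).

If $d=2$ or $3$, the elliptic regularity problem is solvable for some $q>2\ge d-1$, so
(\ref{max1}) holds. The elliptic maximum principle \cite{DK,PV3,V} bounds
$\nabla^{\ell-1}Ef$ by $C\|f\|_{\ell-1,\infty}$, and (\ref{max2}) follows. \qed

\end{document}
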